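# A short proof of the Bonnafé–Rouquier theorem on compactified Deligne–Lusztig coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnafé and Rouquier described the singularities, inertia groups and boundary strata of the normalization of the compactified Deligne–Lusztig variety $\overline X(\mathbf w)$ in the covering $Y(\mathbf w)$. We give a short proof of their whole theorem. On a single smooth chart of $\overline X(\mathbf w)$, the Deligne–Lusztig covering of each stratum is given by one monomial equation in the torus. Extracting $(q-1)$-th roots of the coordinates solves all these equations at once. The theorem then reduces to a computation in a finite abelian group.

## 1. The theorem

Varieties are reduced and quasi-projective over $\overline{\mathbb F}_p$, and need not be irreducible. Subvarieties, including inverse images of strata, carry their reduced structure.

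Let $G$ be a connected reductive group with an isogeny $F$, some power of which is a Frobenius endomorphism. Let $T\subset B$ be an $F$-stable maximal torus and Borel subgroup. Let $U$ be the unipotent radical of $B$, and $W$ the Weyl group.

Fix simple roots $\alpha_1,\dots,\alpha_r$, with repetitions allowed. Let $s_i$ be the corresponding reflections, and fix representatives $\dot s_i\in G_{\alpha_i}=\langle U_{\alpha_i},U_{-\alpha_i}\rangle$. Put $\dot 1=1$ and $\mathbf w=(s_1,\dots,s_r)$. Write $\mathbf x=(x_1,\dots,x_r)\preccurlyeq\mathbf w$ if $x_i\in\{1,s_i\}$ for all $i$, and put $I_{\mathbf x}=\{i: x_i=1\}$. The Deligne–Lusztig varieties are

$$X(\mathbf x)=\{(g_iB)\in (G/B)^{r+1}: g_i^{-1}g_{i+1}\in B\dot x_iB\ \ (i\le r),\ \ g_{r+1}B=F(g_1)B\},$$

$$Y(\mathbf x)=\{(g_iU)\in (G/U)^{r+1}: g_i^{-1}g_{i+1}\in U\dot x_iU\ \ (i\le r),\ \ g_{r+1}U=F(g_1)U\}.$$

Let $\mathbf xF$ be the endomorphism $t\mapsto{}^{x_1\cdots x_r}F(t)$ of $T$. Its finite group of fixed points $T^{\mathbf xF}$ acts on $Y(\mathbf x)$ by $g_iU\mapsto g_i\,({}^{x_{i-1}\cdots x_1}t)\,U$. The projection $\pi_{\mathbf x}:Y(\mathbf x)\to X(\mathbf x)$ is a $T^{\mathbf xF}$-torsor.

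The Bott–Samelson–Demazure–Hansen compactification is the closed subvariety
$$\overline X=\bigsqcup_{\mathbf x\preccurlyeq\mathbf w}X(\mathbf x)\subset (G/B)^{r+1}.$$
Let $\bar\pi:\overline Y\to\overline X$ be its normalization in $Y(\mathbf w)$. This is the unique finite morphism extending $\pi_{\mathbf w}$ whose source is normal and contains $Y(\mathbf w)$ as a dense open subset. Put $\overline Y_{\mathbf x}=\bar\pi^{-1}(X(\mathbf x))$.

Fix $d\ge1$ and a power $q$ of $p$ such that $(vF)^d(t)=t^q$ for all $v\in W$ and $t\in T$. Put $n=q-1$, and fix a primitive $n$-th root of unity $\zeta$. For $t\in T$ and $\lambda\in X_*(T)$, set
$$L_{\mathbf x}(t)=t^{-1}\cdot\mathbf xF(t),\qquad \mathcal N_{\mathbf x}(t)=\prod_{j=0}^{d-1}(\mathbf xF)^j(t),\qquad N_{\mathbf x}(\lambda)=\mathcal N_{\mathbf x}(\lambda(\zeta))\in T^{\mathbf xF}.$$
Finally, set
$$\beta_i^{\mathbf x}=x_1\cdots x_{i-1}(\alpha_i^\vee),\qquad \beta_i=\beta_i^{\mathbf w},\qquad \Lambda_{\mathbf x}=\sum_{i\in I_{\mathbf x}}\mathbb Z\beta_i .$$
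The lattice $\Lambda_{\mathbf x}$ is denoted $Y_{\mathbf w,\mathbf x}$ in [BR09].

**Theorem** (Bonnafé–Rouquier [BR09, Théorème 1.2]).

**(a)** *$\overline Y$ is projective, normal and rationally smooth. Its singular locus is contained in the union of the $\overline Y_{\mathbf x}$ with $|I_{\mathbf x}|\ge2$.*

**(b)** *The action of $T^{\mathbf wF}$ extends to $\overline Y$, and $\bar\pi$ induces an isomorphism $\overline Y/T^{\mathbf wF}\cong\overline X$.*

**(c)** *The stabilizer in $T^{\mathbf wF}$ of every point of $\overline Y_{\mathbf x}$ is $N_{\mathbf w}(\Lambda_{\mathbf x})$.*

**(d)** *There is a canonical morphism $i_{\mathbf x}:Y(\mathbf x)\to\overline Y_{\mathbf x}$ with $\bar\pi\circ i_{\mathbf x}=\pi_{\mathbf x}$, and it induces an isomorphism $Y(\mathbf x)/N_{\mathbf x}(\Lambda_{\mathbf x})\cong\overline Y_{\mathbf x}$.*

## 2. Previous work and what is new

Deligne and Lusztig proved that $\overline X$ is smooth, and computed the ramification of $Y(\mathbf w)$ along the boundary divisors [DL, 9.11, 9.13]. If one takes that computation as given, Abhyankar's lemma leads to (a)–(c). Part (d) is global along a stratum and does not follow from the local monodromy alone.

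The only proof of the whole theorem that I know is that of [BR09], which also reproves [DL, 9.13]. In the arXiv version, it has four stages:

1. Reduce to a simply connected derived group, following [BR03, §6.2].
2. Construct a $2r$-dimensional variety from roots of bi-invariant functions, and prove it smooth by a transversality lemma.
3. Construct an action of $\mathbb G_m^r$ on it from auxiliary cocharacters, and identify the quotient by orbit and separability arguments.
4. Deduce (d) from the study of a disconnected diagonalizable group in [BR03, Proposition 4.11].

Wang [Wa] uses this construction. Sathyanarayana [Sa] gives étale-local toric models for the two Coxeter surfaces of $\mathrm{GL}_3$.

What is new here is the proof. It uses one chart for all strata and treats every $G$ directly. No torus quotient has to be constructed, and neither transversality nor any result of [BR03], [BR09] or [DL, §9] is used. The two main computations are the $2\times2$ matrix identity (1) and the congruence (5).

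Several ingredients have precedents. The coordinate $c_i$ below corresponds to the lower left matrix entry of which [BR09] extracts a root. Dominating a tame covering by a Kummer covering is the idea of Abhyankar's lemma. Lemma 3 is a variant of [BR03, Proposition 4.4]. Lang equations with values in a product of simple root subgroups appear in Lusztig's description of Coxeter varieties [Lu, 2.6]. Pappas and Rapoport [PR] use Lang coverings of toric varieties in an analogous way for Shimura varieties.

**Standard facts used.** From the theory of algebraic groups [Sp] we use the Bruhat decomposition, Borel's fixed point theorem, the Zariski local triviality of $G\to G/B$, and the fact that Lang maps are étale.

We also use the basic properties of the quotient of a variety $V$ by a finite group $\Gamma$ of order prime to $p$. It commutes with flat base change. Since taking invariants is exact, it commutes with restriction to $\Gamma$-stable subvarieties. The map $V\to V/\Gamma$ is étale at points with trivial stabilizer. If $V$ is smooth, then $V/\Gamma$ is normal and rationally smooth.

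## 3. The chart

Let $\phi_i:\mathrm{SL}_2\to G_{\alpha_i}$ be a standard homomorphism. It maps the upper and lower unitriangular groups isomorphically onto $U_{\alpha_i}$ and $U_{-\alpha_i}$, and sends $\mathrm{diag}(c,c^{-1})$ to $\alpha_i^\vee(c)$. After conjugating by an element of $T$, we may assume that $\phi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=\dot s_i$. Put $u_i(c)=\phi_i\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. The identity
$$\begin{pmatrix}1&0\\c&1\end{pmatrix}=\begin{pmatrix}1&c^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-c^{-1}\\c&0\end{pmatrix}\begin{pmatrix}1&c^{-1}\\0&1\end{pmatrix}$$
gives
$$u_i(c)\in U\,\alpha_i^\vee(c)^{-1}\dot s_i\,U\qquad(c\neq0).\tag{1}$$

Put $E=T\times\mathbb A^r$ and
$$Z=\{(g,a,c)\in G\times E:\ g^{-1}F(g)\in a^{-1}u_1(c_1)\cdots u_r(c_r)\,U\}.$$
This is the pullback of the Lang map along a morphism $E\times U\to G$. It is therefore étale over $E\times U$, and **the projection $Z\to E$ is smooth**.

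For $z=(g,a,c)\in Z$, put
$$g_1=ga^{-1},\qquad g_{i+1}=g_iu_i(c_i),\qquad \rho(z)=(g_1B,\dots,g_{r+1}B).$$
Then $g_{r+1}U=F(g)U$, so $\rho$ is a morphism $Z\to\overline X$. By (1), the inverse image of $X(\mathbf x)$ is
$$Z_{\mathbf x}=\{z\in Z:\ c_i=0\iff i\in I_{\mathbf x}\}.$$

**Lemma 1.** *The map $z\mapsto(g,\rho(z))$ is an open immersion of $Z$ into the Zariski locally trivial $B$-bundle $Q=\{(g,\xi)\in G\times\overline X:\xi_1=gB\}$ over $\overline X$. Moreover, $\rho$ is surjective.*

*Proof.* Let $P_i=B\cup B\dot s_iB$. Consider the projective, $B$-stable Bott–Samelson variety
$$D=\{(h_iB)\in(G/B)^{r+1}:h_1\in B,\ h_i^{-1}h_{i+1}\in P_i\}.$$
Each map $c\mapsto u_i(c)B$ is an open immersion $\mathbb A^1\to P_i/B$. By induction on $r$,
$$\omega(c)=\bigl(B,\ u_1(c_1)B,\ \dots,\ u_1(c_1)\cdots u_r(c_r)B\bigr)$$
is an isomorphism from $\mathbb A^r$ onto an open subset $\Omega$ of $D$. Let $Q^\circ$ be the inverse image of $\Omega$ under the map $Q\to D$, $(g,\xi)\mapsto g^{-1}\xi$.

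A point of $Q^\circ$ is a pair $(g,g\,\omega(c'))$ such that $g^{-1}F(g)\in u_1(c_1')\cdots u_r(c_r')\,a^{-1}U$ for some $a\in T$. This $a$ is unique and depends regularly on the point. Moving $a^{-1}$ to the left replaces $c'_i$ by $c_i=\alpha_i(a)^{-1}c_i'$. Thus $z\mapsto(g,\rho(z))$ is an isomorphism $Z\cong Q^\circ$.

Now let $(g,\xi)\in Q$. By Borel's theorem, the closure of the orbit $Bg^{-1}\xi$ in $D$ contains a $B$-fixed point. The only such point is $(B,\dots,B)=\omega(0)$. So the orbit meets the open set $\Omega$, which means that $(gb,\xi)\in Q^\circ$ for some $b\in B$. ∎

For a variety $V$ over $\overline X$, write $\rho^*V=V\times_{\overline X}Z$. By Lemma 1, $\rho^*V\to V$ is surjective, and locally on $V$ it is the projection from an open subset of $V\times B$. This has two consequences.

* **(P1)** The map $\rho^*V\to V$ is smooth, has irreducible fibres, and has a section near every point of $V$. In particular, a morphism over $\overline X$ is an isomorphism if its pullback is one.
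* **(P2)** $V$ is smooth, normal or rationally smooth near a point if and only if $\rho^*V$ is so near a point above it.

In particular, $\overline X$ is smooth and $X(\mathbf w)$ is dense in it.

## 4. The coverings on the chart

For $(a,c)\in E$ with $c_i\ne0$ for all $i\notin I_{\mathbf x}$, put
$$b_{\mathbf x}(a,c)=a\prod_{i\notin I_{\mathbf x}}\beta_i^{\mathbf x}(c_i)\in T .$$

**Lemma 2.** *There is an isomorphism of $T^{\mathbf xF}$-torsors over $Z_{\mathbf x}$*
$$\rho^*Y(\mathbf x)\cong\{((g,a,c),t)\in Z_{\mathbf x}\times T:\ L_{\mathbf x}(t)=b_{\mathbf x}(a,c)\},$$
*where $T^{\mathbf xF}$ acts on the right-hand side by multiplying $t$.*

*Proof.* A point of $(G/U)^{r+1}$ above $\rho(z)$ is uniquely of the form $(g_it_iU)$ with $t_i\in T$. Write $t_1=at$, so that $g_1t_1=gt$. Since $g_{r+1}U=F(g)U$, the point lies in $Y(\mathbf x)$ if and only if
$$t_i^{-1}u_i(c_i)\,t_{i+1}\in U\dot x_iU\quad(1\le i\le r)\qquad\text{and}\qquad t_{r+1}=F(t).$$
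By (1) and the Bruhat decomposition, the first $r$ conditions say that
$$t_{i+1}=t_i\quad(i\in I_{\mathbf x}),\qquad {}^{s_i}t_{i+1}=t_i\,\alpha_i^\vee(c_i)\quad(i\notin I_{\mathbf x}).$$
They determine all the $t_i$ as regular functions of $(z,t)$, and they give ${}^{x_1\cdots x_r}t_{r+1}=t\,b_{\mathbf x}(a,c)$. The last condition therefore becomes $L_{\mathbf x}(t)=b_{\mathbf x}(a,c)$. Multiplying $t$ by $\tau$ multiplies $t_i$ by ${}^{x_{i-1}\cdots x_1}\tau$, so the actions agree. ∎

We solve these equations using the telescoping identity
$$L_{\mathbf x}\mathcal N_{\mathbf x}(t)=\mathcal N_{\mathbf x}L_{\mathbf x}(t)=t^n.$$
It shows that $L_{\mathbf x}$ and $\mathcal N_{\mathbf x}$ are surjective on $T$, and that the inverse image under either map of the kernel of the other is $T_n=\{t\in T:t^n=1\}$. Hence the sequence
$$T_n\xrightarrow{\ L_{\mathbf x}\ }T_n\xrightarrow{\ \mathcal N_{\mathbf x}\ }T^{\mathbf xF}\longrightarrow1\tag{2}$$
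is exact.

The group $K=T_n\times\mu_n^r$ has order prime to $p$. It acts on $E$ by multiplication, with quotient map $(a,c)\mapsto(a^n,c^n)$, where $c^n=(c_1^n,\dots,c_r^n)$. Pull $Z$ back along this map:
$$\widetilde Z=\{(g,a,c)\in G\times E:\ (g,a^n,c^n)\in Z\}.$$
Then $\widetilde Z$ is smooth over $E$, and $\widetilde Z/K=Z$.

Let $\widetilde Z_{\mathbf x}$ be the inverse image of $Z_{\mathbf x}$. All its points have the same stabilizer $K_{\mathbf x}=\mu_n^{I_{\mathbf x}}\subset K$, and $\widetilde Z_{\mathbf x}\to Z_{\mathbf x}$ is a $K/K_{\mathbf x}$-torsor. By Lemma 2 we have a morphism
$$\psi_{\mathbf x}:\widetilde Z_{\mathbf x}\to\rho^*Y(\mathbf x),\qquad (g,a,c)\mapsto\bigl((g,a^n,c^n),\ \mathcal N_{\mathbf x}b_{\mathbf x}(a,c)\bigr).$$
It is equivariant for the homomorphism
$$\chi_{\mathbf x}=\mathcal N_{\mathbf x}\circ b_{\mathbf x}:K\to T^{\mathbf xF},$$
which is trivial on $K_{\mathbf x}$ and is surjective by (2). A morphism of torsors under the same group is an isomorphism, so $\psi_{\mathbf x}$ induces
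$$\widetilde Z_{\mathbf x}/\ker\chi_{\mathbf x}\ \cong\ \rho^*Y(\mathbf x).\tag{3}$$

Put $H=\ker\chi_{\mathbf w}$. The varieties $\widetilde Z/H$ and $\rho^*\overline Y$ are both normal and finite over $Z$. Their open parts above $Z_{\mathbf w}$ are dense, because the smooth maps $\widetilde Z\to E$ and $\rho^*\overline Y\to\overline Y$ are open. These parts are identified by (3). Uniqueness of normalization now gives an isomorphism over $Z$:
$$\boxed{\ \rho^*\overline Y\ \cong\ \widetilde Z/H.\ }\tag{4}$$

The next lemma compares the groups that occur in (3) and (4).

**Lemma 3.** $\ HK_{\mathbf x}=\chi_{\mathbf w}^{-1}\bigl(N_{\mathbf w}(\Lambda_{\mathbf x})\bigr)=\chi_{\mathbf x}^{-1}\bigl(N_{\mathbf x}(\Lambda_{\mathbf x})\bigr)$.

*Proof.* The group $\chi_{\mathbf w}(K_{\mathbf x})$ is generated by the elements $\mathcal N_{\mathbf w}(\beta_i(\zeta))=N_{\mathbf w}(\beta_i)$ with $i\in I_{\mathbf x}$. This gives the first equality.

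For the second, let $R=\{\lambda(\zeta):\lambda\in\Lambda_{\mathbf x}\}\subset T_n$. By (2), for $\mathbf y\in\{\mathbf w,\mathbf x\}$ we have
$$\chi_{\mathbf y}^{-1}\bigl(N_{\mathbf y}(\Lambda_{\mathbf x})\bigr)=\{\kappa\in K:\ b_{\mathbf y}(\kappa)\in R\cdot L_{\mathbf y}(T_n)\}.$$
So it suffices to show that, modulo $R$, we have $L_{\mathbf w}\equiv L_{\mathbf x}$ on $T_n$ and $b_{\mathbf w}\equiv b_{\mathbf x}$ on $K$.

For all $\lambda\in X_*(T)$ and $0\le j\le r$,
$$s_1\cdots s_j(\lambda)\equiv x_1\cdots x_j(\lambda)\pmod{\Lambda_{\mathbf x}}.\tag{5}$$
This follows by induction on $j$, since $s_1\cdots s_j(\lambda)-s_1\cdots s_{j-1}(x_j\lambda)$ equals $0$ if $j\notin I_{\mathbf x}$, and equals $-\langle\alpha_j,\lambda\rangle\beta_j$ if $j\in I_{\mathbf x}$.

For $t\in T_n$, write $F(t)=\lambda(\zeta)$. Then (5) with $j=r$ gives $L_{\mathbf w}(t)\equiv L_{\mathbf x}(t)$. Also, (5) gives $\beta_i\equiv\beta_i^{\mathbf x}$ modulo $\Lambda_{\mathbf x}$ for all $i$, while $\beta_i\in\Lambda_{\mathbf x}$ for $i\in I_{\mathbf x}$. Hence $b_{\mathbf w}\equiv b_{\mathbf x}$ on $K$. ∎

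## 5. Proof of the theorem

**(a)** The variety $\overline Y$ is normal by definition, and projective because it is finite over $\overline X$. It is rationally smooth by (4) and (P2).

Let $\tilde z\in\widetilde Z_{\mathbf x}$ with $|I_{\mathbf x}|\le1$. Its stabilizer in $H$ is $H'=H\cap K_{\mathbf x}$, a group of roots of unity acting on at most one coordinate of $E$. Hence $E/H'\cong E$. The variety $\widetilde Z/H'=Z\times_{E/K}(E/H')$ is smooth over $E/H'$, so it is smooth. The map $\widetilde Z/H'\to\widetilde Z/H$ is étale at the image of $\tilde z$, since this point has trivial stabilizer in $H/H'$. By (4) and (P2), $\overline Y$ is smooth at every point of $\overline Y_{\mathbf x}$.

**(b)** The action extends by uniqueness of normalization. The isomorphism (4) is equivariant for $K/H\cong T^{\mathbf wF}$, since it is so on a dense open subset. The pullback of $\overline Y/T^{\mathbf wF}\to\overline X$ is therefore the isomorphism $\widetilde Z/K\to Z$. Apply (P1).

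**(c)** A point $y\in\overline Y_{\mathbf x}$ has the same stabilizer as any point $(y,z)\in\rho^*\overline Y$ above it. By (4), this stabilizer is $HK_{\mathbf x}/H$. By Lemma 3, it is $N_{\mathbf w}(\Lambda_{\mathbf x})$.

**(d)** Restrict (4) to $Z_{\mathbf x}$, and recall that $K_{\mathbf x}$ acts trivially on $\widetilde Z_{\mathbf x}$. By Lemma 3 and (3),
$$\rho^*\overline Y_{\mathbf x}\ \cong\ \widetilde Z_{\mathbf x}/H\ =\ \widetilde Z_{\mathbf x}/HK_{\mathbf x}\ \cong\ \bigl(\rho^*Y(\mathbf x)\bigr)/N_{\mathbf x}(\Lambda_{\mathbf x}).$$
The resulting quotient map $\rho^*Y(\mathbf x)\to\rho^*\overline Y_{\mathbf x}$ is a morphism over $Z$, so it has the form $(y,z)\mapsto(f(y,z),z)$.

Fix $y$. Then $z$ ranges over the irreducible variety $\rho^{-1}(\pi_{\mathbf x}(y))$, while $f(y,z)$ lies in the finite set $\bar\pi^{-1}(\pi_{\mathbf x}(y))$. So $f(y,z)$ does not depend on $z$; call it $i_{\mathbf x}(y)$. The local sections in (P1) show that $i_{\mathbf x}$ is a morphism, and $\bar\pi\circ i_{\mathbf x}=\pi_{\mathbf x}$ by construction.

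The pullback of $i_{\mathbf x}$ is the quotient map by $N_{\mathbf x}(\Lambda_{\mathbf x})$. By (P1), $i_{\mathbf x}$ is invariant under this group and induces an isomorphism $Y(\mathbf x)/N_{\mathbf x}(\Lambda_{\mathbf x})\cong\overline Y_{\mathbf x}$.

Finally, we make precise the sense in which $i_{\mathbf x}$ is canonical. Let $\bar\psi:\widetilde Z\to\rho^*\overline Y$ be the unique extension of $\psi_{\mathbf w}$. Then $i_{\mathbf x}$ is characterized by
$$(\rho^*i_{\mathbf x})\circ\psi_{\mathbf x}=\bar\psi|_{\widetilde Z_{\mathbf x}}.\tag{6}$$
It is therefore $G^F$-equivariant and independent of $\zeta$, and $i_{\mathbf w}$ is the given inclusion. Replacing $(d,q)$ by $(md,q^m)$ precomposes every $\psi_{\mathbf x}$ with $(g,a,c)\mapsto(g,a^e,c^e)$, where $e=(q^m-1)/(q-1)$, so it does not change $i_{\mathbf x}$. Thus $i_{\mathbf x}$ depends only on the $\phi_i$, which are also fixed in [BR09]. When $G_{\alpha_i}\cong\mathrm{SL}_2$, the representative $\dot s_i$ determines $\phi_i$. ∎

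## 6. Two remarks

Neither remark is used in the proof.

**Local monodromy.** The corollary drawn in [BR09], namely [DL, Lemma 9.13], follows from Lemmas 1 and 2 alone. Take a local section of $\rho$ near a point of the stratum with $I_{\mathbf x}=\{i\}$. Then $c_i$ becomes a local equation of the boundary, and $Y(\mathbf w)$ is given by $L_{\mathbf w}(t)=v\,\beta_i(c_i)$, where $v$ is a regular map to $T$. Étale locally, $v=L_{\mathbf w}(v')$, and replacing $t$ by $tv'$ removes this factor. So $Y(\mathbf w)$ ramifies along the stratum as the pullback of $L_{\mathbf w}$ by $\beta_i:\mathbb G_m\to T$ ramifies at $0$.

**Agreement with the maps of [BR09].** Suppose that the derived group is simply connected, and use the notation of [BR09, §2], where $\overline Y=\widetilde{\mathbf Y}(\mathbf w)/\mathbb G_m^r$. For $(g,a,c)\in\widetilde Z$, let $g_i$ be the elements attached to $(g,a^n,c^n)$. Put $t_1=a^n\mathcal N_{\mathbf w}(a)$, $t_{i+1}={}^{s_i}t_i$ and $\xi_i=c_i^{n/m_i}$. This defines a point $((g_it_iU);\xi)$ of $\widetilde{\mathbf Y}(\mathbf w)$.

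On $\widetilde Z_{\mathbf x}$, use $\mathbb G_m^r$ to rescale the nonzero $\xi_i$ to $1$. The resulting tuple in $(G/U)^{r+1}$ differs from the one given by $\psi_{\mathbf x}$ by an element of the group $\mathbf S_{\mathbf w,\mathbf x}$. This element depends homomorphically on the point $(a,(c_i)_{i\notin I_{\mathbf x}})$ of a torus. It therefore lies in $\mathbf S^\circ_{\mathbf w,\mathbf x}$, which is the image of $\mathbb G_m^{I_{\mathbf x}}$, so the two tuples define the same point of $\overline Y$.

The case $\mathbf x=\mathbf w$ shows that this construction gives $\bar\psi$. The general case then shows that the maps of [BR09] satisfy (6), so they coincide with ours.
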